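\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathcal{E}}
\def\a{\alpha}
\def\g{\gamma}
\def\d{\delta}
\def\e{\varepsilon}
\def\t{\theta}
\def\s{\sigma}
\def\capa{\operatorname{cap}}
\def\Capa{\operatorname{Cap}}
\def\supp{\operatorname{supp}}
\def\av{\operatorname{av}}

\begin{document}

\title[Capacities and traces]{On capacities and traces in anisotropic spaces with different exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Sobolev and Nikol'ski\u\i--Besov spaces in which each coordinate direction has its own smoothness $r_k>0$ and its own exponent $1<p_k<\infty$. We introduce a nonlinear potential for these spaces and prove that it satisfies Wolff's inequality. This gives two geometric descriptions of the capacity, a capacitary strong type inequality for all orders of smoothness, and a characterization of the measures $\mu$ for which the space embeds into $L^q(\mu)$, $0<q<\infty$. We find an explicit number $\g$ such that these measures are described by a condition on single rectangles if and only if $q>\g$. In general $\g$ lies strictly between the least and the greatest of the $p_k$. With the Bourgain--Brezis--Mironescu normalization, the estimates of energies and capacities are uniform as the Besov spaces approach the Sobolev space.
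\end{abstract}

\maketitle

\section{Introduction}

For each $k=1,\dots,n$ fix an integer $m_k\ge1$ and numbers $0<r_k\le m_k$, $1<p_k<\infty$. Let $\Delta_k^{m_k}(h)$ be the difference of order $m_k$ with step $h$ in the variable $x_k$. For $f\in C_0^\infty(\R^n)$ put
$$
[f]_k=\Big((m_k-r_k)\int_0^\infty h^{-r_kp_k}\|\Delta_k^{m_k}(h)f\|_{p_k}^{p_k}\,\frac{dh}{h}\Big)^{1/p_k}\quad\mbox{if } r_k<m_k,
$$
and $[f]_k=\|D_k^{m_k}f\|_{p_k}$ if $r_k=m_k$. Set
$$
\|f\|=\sum_{k=1}^n[f]_k,\qquad \Phi(f)=\sum_{k=1}^n[f]_k^{p_k}.
$$
The norm $\|\cdot\|$ defines the homogeneous anisotropic Sobolev space when all $r_k=m_k$, and the Nikol'ski\u\i--Besov space when all $r_k<m_k$. The factor $m_k-r_k$ is the normalization of Bourgain, Brezis and Mironescu \cite{BBM}. Write
$$
a=\sum_{k=1}^n\frac1{r_k},\qquad b=\sum_{k=1}^n\frac1{r_kp_k}.
$$
We assume that $b>1$; in the isotropic case this means $rp<n$. The embedding theorem with limiting exponent then asserts that the space is contained in $L^{a/(b-1)}(\R^n)$. This theorem and its refinements have been studied in great detail (see \cite{Tr}, \cite{BIN}, \cite{K2007}, \cite{KP}).

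To describe exceptional sets, or embeddings with respect to an arbitrary measure, one needs capacities. Since $\Phi$ is not homogeneous, we keep track of the height of the test function. For a compact set $K$ and $t>0$ let
$$
\capa(K;t)=\inf\{\Phi(f): f\in C_0^\infty(\R^n),\ f\ge t \mbox{ on } K\},
$$
$$
\Capa(K)=\inf\{\|f\|: f\in C_0^\infty(\R^n),\ f\ge 1 \mbox{ on } K\}.
$$
Kolyada \cite{K} studied such capacities for $m_k=1$, $r_k=\a$, $p_k=p$. He proved that the normalized Besov capacity of an open set tends to its Sobolev capacity as $\a\to1$, and that this may fail for a compact set. He also pointed out that his definitions of the spaces extend to the anisotropic case. His paper is the starting point of the present one. We ask what these capacities are in geometric terms, uniformly in the smoothness, and on the whole anisotropic scale.

In the isotropic case the theory rests on three theorems (see \cite{AH}, \cite{Maz}). Wolff's inequality \cite{HW} states that the $p'$th power of the dual norm of a measure $\mu$ is comparable to $\int\mathbf W_{r,p}\mu\,d\mu$, where
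\begin{equation}\label{classical}
\mathbf W_{r,p}\mu(x)=\int_0^\infty\Big(\frac{\mu(\{y:|y-x|<\ell\})}{\ell^{\,n-rp}}\Big)^{1/(p-1)}\frac{d\ell}{\ell}.
\end{equation}
The capacitary strong type inequality, which goes back to Maz'ya, reduces embeddings into $L^q(\mu)$ to estimates of $\mu$ by the capacity. Finally, by a theorem of Adams \cite{Ad}, for $q>p$ it is enough to check these estimates on balls.

If the $p_k$ coincide, one group of anisotropic dilations takes the place of the Euclidean one, and the classical methods apply. There are also Wolff potentials for isotropic Orlicz growth \cite{CGZ}, and a theory with one exponent for product kernels \cite{MPVZ}, \cite{PP}. When the $p_k$ are different, the space is not given as a space of potentials of $L^p$ functions, and the proportions of an efficient test function depend on its height. We know of no earlier two-sided description of the capacity or of the dual norm of a measure in this case. We shall prove all three theorems for arbitrary $r_k$ and $p_k$.

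The potential is built from a whole sequence of geometries. For $j\in\Z$ let
$$
d_j(x,y)=\max_k 2^{j/p_k}|x_k-y_k|^{r_k},\qquad B_j(x,t)=\{y:d_j(x,y)<t\}.
$$
For a smooth bump of height $t$ over the rectangle $B_j(x,t)$, every term of $\Phi$ has the order $2^j|B_j(x,t)|$. We call this rectangle \emph{heavy} for a measure $\mu$ if
$$
t\,\mu(B_j(x,t))>2^j|B_j(x,t)|.
$$
Define, with $\sup\emptyset=0$,
\begin{equation}\label{potential}
\tau_j^\mu(x)=\sup\{t: B_j(x,t)\mbox{ is heavy}\},\qquad W^\mu(x)=\sum_{j\in\Z}\tau_j^\mu(x).
\end{equation}
In the isotropic case $W^\mu$ is pointwise comparable to (\ref{classical}).

Section 2 contains the lemmas. The principal one bounds an arbitrary function by a sum of distance functions, one for each $d_j$.

Our main theorem is proved in Section 3. It states that for every finite measure $\mu$
\begin{equation}\label{intro-main}
\sup_{f\in C_0^\infty}\Big(\int f\,d\mu-\Phi(f)\Big)\asymp\int W^\mu\,d\mu .
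\end{equation}
In particular, it identifies the measures for which the anisotropic $p$-Laplace equation has a solution of finite energy.

In Section 4 we describe $\capa(K;t)$ by means of potentials and by means of coverings, and we prove that
$$
\sum_{i\in\Z}\capa(\{|f|\ge2^i\};2^i)\le C\,\Phi(f).
$$
The constants in Sections 3 and 4 stay bounded as $r_k\to m_k$.

Section 5 deals with the inequality $\|f\|_{L^q(\mu)}\le A\|f\|$. We characterize it for all $0<q<\infty$. We also show that the condition
\begin{equation}\label{rect}
\mu(Q)^{1/q}\le A\sum_{k=1}^n|Q|^{1/p_k}\ell_k^{-r_k}
\end{equation}
on all rectangles $Q$, with half-sides $\ell_1,\dots,\ell_n$, is sufficient exactly when $q$ exceeds the number $\g$ defined in (\ref{gamma}). For example, if $n=3$, $r_k=1$ and $(p_1,p_2,p_3)=(4,2,2)$, then $\g=5/2$.

The proofs use some known ideas. Decomposing a function along the level sets of a maximal function underlies the Lipschitz truncation of Acerbi and Fusco \cite{AF}. A metric which changes with the level was used for parabolic systems by Kinnunen and Lewis \cite{KL}, and potentials based on intrinsic parabolic cylinders appear in \cite{LSS}. Choosing the sides of a rectangle so as to balance the directions is a standard device in anisotropic embedding theory \cite{K2007}. We do not treat exponents $p_k=1$, or Besov spaces whose second index differs from $p_k$.

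\section{Auxiliary propositions}

Put $m=\max m_k$, $p_-=\min p_k$, $p_+=\max p_k$, and $p'=p/(p-1)$. In Sections 2--4, the constants $c$, $C$ and those implied by $\lesssim$, $\asymp$ depend only on $n$, the $m_k$, the $p_k$, and a positive lower bound for the $r_k$. Measures are nonnegative Borel measures, and functions $f$ belong to $C_0^\infty(\R^n)$.

Let $Q(x,\ell)$ be the open rectangle with center $x$ and half-sides $\ell=(\ell_1,\dots,\ell_n)$. We write $2Q$ for $Q(x,2\ell)$ and $\av_Qg$ for the mean value of $g$ over $Q$. Thus $B_j(x,t)=Q(x,\ell)$ with $\ell_k^{r_k}=2^{-j/p_k}t$. We call this set a \emph{ball of level} $j$ and \emph{radius} $t$. We have
\begin{equation}\label{volume}
|B_j(x,t)|=2^nt^a2^{-jb},\qquad a>b>1,
\end{equation}
\begin{equation}\label{metric}
d_j(x,z)\le2^m\max\{d_j(x,y),d_j(y,z)\},\qquad d_l\le2^{-(j-l)/p_+}d_j\quad(l\le j).
\end{equation}
For a fixed $j$ the Vitali lemma is available. That is, a family of balls of level $j$ with bounded radii contains a countable disjoint subfamily such that each ball of the family meets a selected ball of at least half its radius. The same holds with the rectangles $2B$ in place of the balls $B$. For an open set $G$ let
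$$
\d_j(x;G)=\inf\{d_j(x,y):y\notin G\}.
$$

For a finite measure $\mu$ denote the two sides of (\ref{intro-main}) by
$$
\Phi^*(\mu)=\sup_f\Big(\int f\,d\mu-\Phi(f)\Big),\qquad \E(\mu)=\int W^\mu\,d\mu .
$$
The functions $\tau_j^\mu$ are lower semicontinuous and increase with $\mu$. They are bounded, by (\ref{volume}). For $0<\e\le1$,
\begin{equation}\label{homog}
\e^{p_+}\Phi(f)\le\Phi(\e f)\le\e^{p_-}\Phi(f),\qquad \Phi^*(\e\mu)\le\e^{p_+'}\Phi^*(\mu).
\end{equation}
The last inequality is obtained by substituting $\e^{1/(p_+-1)}f$ for $f$ in the definition of $\Phi^*(\e\mu)$.

Given $f$, set $g_k=|D_k^{m_k}f|$ if $r_k=m_k$, and otherwise
$$
g_k(x)=\Big((m_k-r_k)\int_0^\infty h^{-r_kp_k}|\Delta_k^{m_k}(h)f(x)|^{p_k}\frac{dh}{h}\Big)^{1/p_k}.
$$
Then $g_k$ is bounded and $\|g_k\|_{p_k}=[f]_k$. We shall use the Steklov means
$$
S_{k,u}f=f-\frac{(-1)^{m_k}}{u}\int_0^u\Delta_k^{m_k}(h)f\,dh,\qquad S_\ell=S_{1,\ell_1}\cdots S_{n,\ell_n}.
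$$
The operator $S_{k,u}$ is a convolution in $x_k$. Its kernel has integral $1$, is bounded by $C/u$, and vanishes outside $[-mu,mu]$.

\begin{lem}\label{STEKLOV} Suppose that $\ell_k/L\le\ell_k'\le L\ell_k$ for all $k$. Then
$$
|S_\ell f(x)-S_{\ell'}f(x)|\le C_L\sum_{k=1}^n\ell_k^{r_k}\av_{Q(x,C_L\ell)}g_k .
$$
\end{lem}

\begin{proof} The operators commute, and hence
$$
S_\ell-S_{\ell'}=S_\ell(I-S_{\ell'})-S_{\ell'}(I-S_\ell),\qquad I-S_\ell=\sum_kS_{1,\ell_1}\cdots S_{k-1,\ell_{k-1}}(I-S_{k,\ell_k}).
$$
So $S_\ell-S_{\ell'}$ is a sum of $2n$ terms. Each is an operator $I-S_{k,u}$, with $u=\ell_k$ or $u=\ell_k'$, followed by a convolution whose kernel is supported in $Q(0,C_L\ell)$ and bounded by $C_L/|Q(0,\ell)|$. It therefore suffices to prove that
\begin{equation}\label{local}
\int_Q\frac1u\int_0^u|\Delta_k^{m_k}(h)f(y)|\,dh\,dy\lesssim u^{r_k}\int_{Q^*}g_k ,
\end{equation}
where $Q$ is a rectangle and $Q^*$ is obtained by adding $mu$ to its $k$th half-side.

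If $r_k=m_k$, this follows by writing the difference as an integral of $D_k^{m_k}f$ over $[0,h]^{m_k}$. Let $r_k<m_k$. The difference $\Delta_k^{m_k}(2^ih)f$ is a sum of $2^{im_k}$ translates of $\Delta_k^{m_k}(h)f$, by at most $m2^ih$. Hence, for each $i\ge0$, the left side of (\ref{local}) is at most $\int_{Q^*}v_i$, where
$$
v_i(y)=2^{im_k}\,\frac{2^i}{u}\int_0^{2^{-i}u}|\Delta_k^{m_k}(h)f(y)|\,dh .
$$
Put $\beta=(m_k-r_k)p_k$ and $\pi_i=(1-2^{-\beta})2^{-i\beta}$. Then $\sum\pi_i=1$ and $\pi_i\le\beta2^{-i\beta}$. By Jensen's inequality,
$$
\Big(\sum_i\pi_iv_i(y)\Big)^{p_k}\le\frac\beta u\int_0^u|\Delta_k^{m_k}(h)f(y)|^{p_k}\sum_{2^i\le u/h}2^{i(r_kp_k+1)}\,dh\le2p_k\,u^{r_kp_k}g_k(y)^{p_k}.
$$
This gives (\ref{local}).
\end{proof}

The next lemma replaces the representation of a function as a potential.

\begin{lem}\label{MAJOR} For every $f$ there are open sets $G_j$ $(j\in\Z)$, empty for all large $j$, such that
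$$
|f(x)|\le\sum_{j\in\Z}\d_j(x;G_j)\quad(x\in\R^n),\qquad \sum_{j\in\Z}2^j|G_j|\lesssim\Phi(f).
$$
\end{lem}

\begin{proof} Let $G_j$ be the union of all balls $B$ of level $j$ such that $\av_Bg_k>2^{j/p_k}$ for at least one $k$. Since the $g_k$ are bounded, $G_j$ is empty for large $j$. The Vitali lemma gives
$$
|G_j|\lesssim\sum_k2^{-j/p_k}\int_{\{2g_k>2^{j/p_k}\}}g_k .
$$
Multiply by $2^j$ and sum over $j$. As $p_k>1$, we get $\sum2^j|G_j|\lesssim\sum_k\int g_k^{p_k}=\Phi(f)$.

Fix $x$ and $\eta>0$, and put
$$
t_j=\max\{\d_j(x;G_j),\ \eta2^{-|j|b/(2a)}\}.
$$
Write $\s(j,t)=S_\ell f(x)$, where $Q(x,\ell)=B_j(x,t)$. Let $t\ge t_j$. Every ball of level $j$ with center $x$ and radius at least $2t$ contains a point outside $G_j$. So the mean value of $g_k$ over such a ball is at most $2^{j/p_k}$. Since $\ell_k^{r_k}2^{j/p_k}=t$, Lemma \ref{STEKLOV} yields
\begin{equation}\label{step}
|\s(j,t)-\s(j,t')|+|\s(j,t)-\s(j+1,t)|\lesssim t\qquad(t_j\le t\le t'\le2t).
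\end{equation}
Let $T=t_j+t_{j+1}$. We pass from $\s(j,t_j)$ to $\s(j,T)$ by successively doubling the radius, then to $\s(j+1,T)$, and then to $\s(j+1,t_{j+1})$ by successively halving it. Summing the geometric series which come from (\ref{step}) on the levels $j$ and $j+1$, we obtain
$$
|\s(j+1,t_{j+1})-\s(j,t_j)|\lesssim t_j+t_{j+1}.
$$
As $j\to+\infty$, the balls $B_j(x,t_j)$ shrink to $x$, and so $\s(j,t_j)\to f(x)$. As $j\to-\infty$, their volumes tend to infinity by (\ref{volume}), and so $|\s(j,t_j)|\lesssim\|f\|_1/|B_j(x,t_j)|\to0$. Thus $|f(x)|\lesssim\sum t_j$. Letting $\eta\to0$, we find that $|f(x)|\le C\sum\d_j(x;G_j)$. It remains to apply this to $Cf$ instead of $f$ and to use (\ref{homog}).
\end{proof}

In the opposite direction, we shall need to add up bump functions. Fix $\psi\in C_0^\infty((-2,2)^n)$ with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]^n$. Let $\psi_Q$ be the function obtained from $\psi$ by the translation and the coordinate dilations which carry $(-1,1)^n$ onto $Q$.

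\begin{lem}\label{BUMPS} {\rm(i)} If $Q=Q(x,\ell)$, then $[\psi_Q]_k\lesssim|Q|^{1/p_k}\ell_k^{-r_k}$.

{\rm(ii)} Let $\mathcal B_j$ $(j\in\Z)$ be finite families of balls of level $j$, all but finitely many of them empty. Suppose that for each $j$ the rectangles $2B$, $B\in\mathcal B_j$, are pairwise disjoint. Denote the radius of $B$ by $t_B$. Then $F=\sum_j\sum_{B\in\mathcal B_j}t_B\psi_B$ satisfies
$$
\Phi(F)\lesssim\sum_j\sum_{B\in\mathcal B_j}2^j|B| .
$$
\end{lem}

\begin{proof} Fix $k$. If $r_k<m_k$, let
$$
Tf(x,h)=h^{-r_k}\Delta_k^{m_k}(h)f(x),\qquad d\omega=(m_k-r_k)\,dx\,\frac{dh}h .
$$
If $r_k=m_k$, let $Tf=D_k^{m_k}f$ and $d\omega=dx$. In both cases $[f]_k^{p_k}=\int|Tf|^{p_k}d\omega$. We claim that
\begin{equation}\label{onebump}
\sup|T\psi_Q|\lesssim\ell_k^{-r_k},\qquad\int|T\psi_Q|\,d\omega\lesssim|Q|\,\ell_k^{-r_k}.
\end{equation}
This is clear if $r_k=m_k$. Otherwise we have
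$$
|T\psi_Q(x,h)|\lesssim\ell_k^{-r_k}\min\{(h/\ell_k)^{m_k-r_k},(\ell_k/h)^{r_k}\},
$$
and $T\psi_Q(x,h)=0$ unless one of the $m_k+1$ nodes of the difference lies in $2Q$. The integral of the minimum with respect to $(m_k-r_k)\,dh/h$ equals $m_k/r_k$. This proves (\ref{onebump}), and (i) follows.

Let $F_j$ be the part of $F$ corresponding to $\mathcal B_j$. At any point, at most $m+1$ of its terms contribute to $TF_j$. Since $t_B\ell_k^{-r_k}=2^{j/p_k}$ for $B\in\mathcal B_j$, we get
$$
|TF_j|\lesssim2^{j/p_k},\qquad\int|TF_j|\,d\omega\lesssim2^{j/p_k}\sum_{B\in\mathcal B_j}|B| .
$$
Put $V_j=\sum_{l\le j}|TF_l|$. Then $V_j\lesssim2^{j/p_k}$, and
$$
|TF|^{p_k}\le\sum_j(V_j^{p_k}-V_{j-1}^{p_k})\le p_k\sum_jV_j^{p_k-1}|TF_j|\lesssim\sum_j2^{j/p_k'}|TF_j| .
$$
Integration gives (ii).
\end{proof}

Set $\kappa=2^{-m-1}$.

\begin{lem}\label{LIGHT} Let $j\in\Z$, let $G$ be an open set of finite measure, and let $\d(x)=\d_j(x;G)$. Then
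\begin{equation}\label{slow}
2^{-m}\d(x)\le\d(y)\le2^m\d(x)\qquad\mbox{for } x\in G,\ y\in B_j(x,\kappa\d(x)).
\end{equation}
If $\mu$ is a finite measure and $w\ge0$ is a Borel function, then
\begin{equation}\label{light}
\int_{\{\d>\tau_j^\mu\}}\d(x)\,\av_{B_j(x,\kappa\d(x))}w\;d\mu(x)\lesssim2^j\int_Gw(y)\,dy .
\end{equation}
\end{lem}

\begin{proof} By (\ref{metric}), $\d(x)\le2^m\max\{d_j(x,y),\d(y)\}$, and the same holds with $x$ and $y$ interchanged. This gives (\ref{slow}). For $y\in G$ let
$$
X_y=\{x:\d(x)>\tau_j^\mu(x),\ d_j(x,y)<\kappa\d(x)\}.
$$
By Fubini's theorem, (\ref{volume}) and (\ref{slow}), the left side of (\ref{light}) is at most
$$
C\int_Gw(y)\,\frac{\d(y)\,\mu(X_y)}{|B_j(y,\d(y))|}\,dy .
$$
Suppose that $x_0\in X_y$. It follows from (\ref{metric}) and (\ref{slow}) that $X_y\subset B_j(x_0,4^m\d(x_0))$. This ball is not heavy, since its radius exceeds $\tau_j^\mu(x_0)$. Hence $\d(y)\mu(X_y)\lesssim2^j|B_j(y,\d(y))|$, and (\ref{light}) follows.
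\end{proof}

Taking $w=1$ and summing over $j$, we see that for any open sets $G_j$ of finite measure
\begin{equation}\label{basic}
\int\sum_j\d_j(x;G_j)\,d\mu(x)\lesssim\sum_j2^j|G_j|+\E(\mu).
\end{equation}

The last lemma is a standard duality statement. For a compact set $K$ and $u\in C(K)$ put
$$
P_K(u)=\inf\{\Phi(f):f\ge u\mbox{ on }K\}.
$$
In particular, $P_K(t)=\capa(K;t)$.

\begin{lem}\label{DUAL} We have $P_K(u)=\max\big(\int u\,d\mu-\Phi^*(\mu)\big)$, where the maximum is taken over finite measures on $K$.
\end{lem}

\begin{proof} If $f\ge u$ on $K$, then $\int u\,d\mu-\Phi^*(\mu)\le\Phi(f)$ for any such $\mu$. Conversely, $P_K$ is convex on $C(K)$ and bounded on bounded sets. Hence it is continuous and has a subgradient $\mu$ at $u$. Since $P_K$ is nondecreasing, $\mu\ge0$. For every $f$,
$$
\Phi(f)\ge P_K(f)\ge P_K(u)+\int(f-u)\,d\mu .
$$
Thus $\Phi^*(\mu)\le\int u\,d\mu-P_K(u)$.
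\end{proof}

\section{The Wolff inequality}

We can now prove our main result.

\begin{teo}\label{MAIN} For every finite measure $\mu$ on $\R^n$,
\begin{equation}\label{main1}
\Phi^*(\mu)\asymp\E(\mu).
\end{equation}
Moreover, for every $f\in C_0^\infty(\R^n)$,
\begin{equation}\label{main2}
\int|f|\,d\mu\lesssim\Phi(f)+\E(\mu).
\end{equation}
\end{teo}

\begin{proof} Lemma \ref{MAJOR} and (\ref{basic}) give (\ref{main2}). Apply it to $\e f$ and use (\ref{homog}):
$$
\int f\,d\mu\le C\e^{p_--1}\Phi(f)+C\e^{-1}\E(\mu).
$$
Choosing $\e$ so that $C\e^{p_--1}\le1$, we get $\Phi^*(\mu)\lesssim\E(\mu)$.

We turn to the reverse inequality. Fix $j$. For each $x$ with $\tau_j^\mu(x)>0$ choose a heavy ball $B^x=B_j(x,t(x))$ with $t(x)>\tau_j^\mu(x)/2$. Apply the Vitali lemma to the rectangles $2B^x$. We obtain a countable family $\mathcal A_j$ of these balls $B=B_j(x_B,t_B)$ for which the rectangles $2B$ are disjoint. For every $x$ as above there is $B\in\mathcal A_j$ such that
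$$
\tau_j^\mu(x)\le4t_B\qquad\mbox{and}\qquad x\in B_j(x_B,Ct_B).
$$
We may take $C\ge2$. Then $Ct_B>\tau_j^\mu(x_B)$, so that $B_j(x_B,Ct_B)$ is not heavy. Therefore
\begin{equation}\label{main3}
\int\tau_j^\mu\,d\mu\le\sum_{B\in\mathcal A_j}4t_B\,\mu(B_j(x_B,Ct_B))\lesssim\sum_{B\in\mathcal A_j}2^j|B| .
\end{equation}
Now take finitely many balls from the families $\mathcal A_j$, $j\in\Z$. Let $M$ be the sum of the corresponding numbers $2^j|B|$, and let $F$ be the function of Lemma \ref{BUMPS}(ii). Then $\Phi(F)\le CM$. Since the balls are heavy,
$$
\int F\,d\mu\ge\sum t_B\,\mu(B)\ge M .
$$
Thus
$$
\Phi^*(\mu)\ge\e\int F\,d\mu-\Phi(\e F)\ge(\e-C\e^{p_-})M\ge cM
$$
for a suitable $\e$. Taking the supremum over all finite choices and using (\ref{main3}), we obtain $\E(\mu)\lesssim\Phi^*(\mu)$.
\end{proof}

\begin{rem}\label{ISO} Let $r_k=r$ and $p_k=p$ for all $k$. Fix $x$, denote by $Q_\ell$ the cube with center $x$ and half-side $\ell$, and put
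$$
D(\ell)=\ell^r\mu(Q_\ell)/|Q_\ell|,\qquad D^*(\ell)=\sup_{u>\ell}D(u).
$$
The cube $Q_\ell$, regarded as a ball of level $j$, is heavy precisely when $D(\ell)>2^{j/p'}$. Hence
$$
W^\mu(x)=\int_0^\infty\sum_{2^{j/p'}<D^*(\ell)}2^{j/p}\,d(\ell^r)\asymp\int_0^\infty D^*(\ell)^{1/(p-1)}\,d(\ell^r).
$$
We have $D^*(\ell)^{1/(p-1)}\lesssim\int_\ell^\infty D(u)^{1/(p-1)}du/u$. By Fubini's theorem, $D^*$ may thus be replaced by $D$, and we get $W^\mu\asymp\mathbf W_{r,p}\mu$. So Theorem \ref{MAIN} contains the classical inequality of Wolff.
\end{rem}

\begin{rem} Let $r_k=m_k=1$, and let $X$ be the completion of $C_0^\infty(\R^n)$ in the norm $\|\cdot\|$. For a finite measure $\mu$, the equation
$$
-\sum_{k=1}^nD_k\big(|D_ku|^{p_k-2}D_ku\big)=\mu
$$
has a distributional solution $u\in X$ if and only if $\int W^\mu d\mu<\infty$. Indeed, by (\ref{main1}) this condition means that $\mu$ defines a bounded functional on $X$. Its necessity follows from H\"older's inequality. For sufficiency one minimizes $\sum_kp_k^{-1}\|D_ku\|_{p_k}^{p_k}-\langle\mu,u\rangle$ over the reflexive space $X$.
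\end{rem}

\section{Capacities}

We first record the form in which Theorem \ref{MAIN} will be applied.

\begin{lem}\label{TEST} Let $K$ be compact, $u\in C(K)$ and $\Gamma\ge0$. Suppose that
$$
\int u\,d\mu\le C_0(\E(\mu)+\Gamma)
$$
for all finite measures $\mu$ on $K$. Then $P_K(u)\le C\Gamma$, where $C$ depends also on $C_0$.
\end{lem}

\begin{proof} Apply the hypothesis to $\e\mu$. By (\ref{main1}) and (\ref{homog}),
$$
\int u\,d\mu\le CC_0\e^{p_+'-1}\Phi^*(\mu)+C_0\Gamma/\e .
$$
Choose $\e$ so that the coefficient of $\Phi^*(\mu)$ is at most $1$, and use Lemma \ref{DUAL}.
\end{proof}

In view of (\ref{basic}), this shows that for $u\in C(K)$ and open sets $G_j$,
\begin{equation}\label{cover}
u\le\sum_j\d_j(\cdot\,;G_j)\mbox{ on }K\quad\mbox{implies}\quad P_K(u)\lesssim\sum_j2^j|G_j| .
\end{equation}

\begin{teo}\label{CAP} For every compact set $K\subset\R^n$ and every $t>0$,
\begin{align}
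\capa(K;t)&\asymp\sup\{t\mu(K):\ \supp\mu\subset K,\ W^\mu\le t\mbox{ on }\supp\mu\}\label{cap1}\\
&\asymp\inf\Big\{\sum_j2^j|G_j|:\ \sum_j\d_j(\cdot\,;G_j)\ge t\mbox{ on }K\Big\}.\label{cap2}
\end{align}
Here $\mu$ runs over finite measures, and $\{G_j\}_{j\in\Z}$ over sequences of open sets.
\end{teo}

\begin{proof} The equivalence of the capacity and the infimum (\ref{cap2}) follows from Lemma \ref{MAJOR} and (\ref{cover}).

Let $\mu$ be admissible in (\ref{cap1}), and let $f\ge t$ on $K$. For $A\ge1$, inequality (\ref{main2}) applied to $Af$ gives
$$
At\mu(K)\le CA^{p_+}\Phi(f)+Ct\mu(K).
$$
Taking $A$ large, we get $t\mu(K)\lesssim\capa(K;t)$.

Conversely, let $\mu$ be the extremal measure of Lemma \ref{DUAL} for $u=t$. Then both $\capa(K;t)$ and $\Phi^*(\mu)$ are at most $t\mu(K)$. By (\ref{main1}) and (\ref{homog}), for a sufficiently small constant $\e$,
$$
\int W^{\e\mu}\,d(\e\mu)\le C\e^{p_+'}t\mu(K)\le\tfrac12\,t\,\e\mu(K).
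$$
Hence the closed set $H=\{W^{\e\mu}\le t\}$ carries at least half of the mass of $\mu$. The restriction $\nu$ of $\e\mu$ to $H$ is admissible in (\ref{cap1}), and $t\nu(K)\ge\frac\e2\capa(K;t)$.
\end{proof}

For orders of smoothness greater than $1$, the following theorem cannot be obtained by truncating $f$ at its levels.

\begin{teo}\label{STRONG} For every $f\in C_0^\infty(\R^n)$,
$$
\sum_{i\in\Z}\capa(\{|f|\ge2^i\};2^i)\lesssim\Phi(f).
$$
\end{teo}

\begin{proof} Take the sets $G_j$ from Lemma \ref{MAJOR}. Write $\d_j=\d_j(\cdot\,;G_j)$ and $U_j=\sum_{l\le j}\d_l$. Since $B_j(x,\d_j(x))\subset G_j$, we have $\d_j^a\lesssim2^{j(b-1)}\Phi(f)$ by (\ref{volume}). So $U_j$ is finite and tends to $0$ as $j\to-\infty$.

Let $x\in G_j$ and $y\in B_j(x,\kappa\d_j(x))$. For $l\le j$, (\ref{metric}) gives
$$
\d_l(y)\le2^m\big(\d_l(x)+2^{-(j-l)/p_+}\d_j(x)\big).
$$
Summing over $l$, we get $U_j(y)\lesssim U_j(x)$. The roles of $x$ and $y$ can be interchanged, because $\d_j(x)\asymp\d_j(y)$ by (\ref{slow}). Thus
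\begin{equation}\label{harnack}
U_j(y)\asymp U_j(x)\qquad\mbox{for } y\in B_j(x,\kappa\d_j(x)).
\end{equation}

Fix $t=2^i$ and $K=\{|f|\ge t\}$. At each point of $K$ we have $U_j\ge t$ for large $j$. If $U_j>0$, then
$$
t\,\d_j/U_j\ge\min\{U_j,t\}-\min\{U_{j-1},t\}.
$$
Adding these inequalities over those $j$ for which $U_j\ge t/2$, we obtain
\begin{equation}\label{half}
\frac t2\le\sum_j\d_j\,\frac t{U_j}\,\chi_{\{U_j\ge t/2\}}\qquad\mbox{on }K .
\end{equation}
Put $w_{ij}=(t/U_j)\chi_{\{U_j\ge ct\}}$. If $c$ is small enough, (\ref{harnack}) shows that for $x\in G_j$
$$
\frac t{U_j(x)}\,\chi_{\{U_j\ge t/2\}}(x)\lesssim\av_{B_j(x,\kappa\d_j(x))}w_{ij}.
$$
Integrate (\ref{half}) with respect to a finite measure $\mu$ on $K$. Where $\d_j\le\tau_j^\mu$, the $j$th term is at most $2\tau_j^\mu$. Where $\d_j>\tau_j^\mu$, we use (\ref{light}). The result is
$$
t\mu(K)\lesssim\E(\mu)+\Gamma_i,\qquad\Gamma_i=\sum_j2^j\int_{G_j}w_{ij}(y)\,dy .
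$$
By Lemma \ref{TEST}, $\capa(K;2^i)\lesssim\Gamma_i$. Finally, $\sum_iw_{ij}\le2/c$ at every point, and hence
$$
\sum_i\Gamma_i\lesssim\sum_j2^j|G_j|\lesssim\Phi(f).\qedhere
$$
\end{proof}

\begin{rem} The right sides of (\ref{cap1}) and (\ref{cap2}) do not involve the $m_k$. So the Sobolev space and the Nikol'ski\u\i--Besov space with the same $r_k$ and $p_k$ have comparable capacities.

Consider next the case $m_k=1$, $r_k=\a$, $p_k=p$, $1<p<n$, studied in \cite{K}. The Besov seminorm is defined there by moduli of continuity instead of differences. By Hardy's inequality this changes it by a factor which is bounded independently of $\a$. In the notation of \cite{K}, Theorem \ref{CAP} and Remark \ref{ISO} give
$$
(1-\a)\capa(K;B_{p,p}^\a)\asymp\sup\{\mu(K):\ \supp\mu\subset K,\ \mathbf W_{\a,p}\mu\le1\mbox{ on }\supp\mu\}
$$
for every compact set $K$, uniformly for $0<\a_0\le\a<1$. For $\a=1$ the right side is comparable to the Sobolev capacity. Thus the quantity whose limit is studied in \cite{K} is determined, within fixed factors, at every value of $\a$.
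\end{rem}

\begin{rem} The assumption $b>1$ excludes only the case in which all compact sets have capacity zero. Indeed, let $b\le1$. Apply Lemma \ref{BUMPS}(ii), which does not use this assumption, to $N$ balls $B_j(0,1/N)$ of distinct levels, so far negative that the balls contain $K$. We get
$$
\capa(K;1)\lesssim N^{-a}\sum2^{j(1-b)}.
$$
If $b<1$, the right side can be made arbitrarily small. If $b=1$, it equals $N^{1-a}$, and $a>1$.
\end{rem}

\section{Trace inequalities}

Let $\mu$ be a locally finite measure on $\R^n$ and let $0<q<\infty$. We consider the inequality
\begin{equation}\label{trace}
\|f\|_{L^q(\mu)}\le A\sum_{k=1}^n[f]_k\qquad(f\in C_0^\infty(\R^n)).
\end{equation}
From now on the constants may also depend on $q$ and on the $r_k$.

Number the variables so that $p_1\ge\dots\ge p_n$. Let $k_0$ be the least index for which $\sum_{k\le k_0}1/(r_kp_k)\ge1$. Set
\begin{equation}\label{gamma}
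s=p_{k_0},\qquad\g=s+\sum_{k=1}^n\frac1{r_k}\Big(1-\frac s{p_k}\Big)_+ .
\end{equation}
Put $\t_k=1$ for $k<k_0$ and $\t_k=0$ for $k>k_0$, and choose $\t_{k_0}\in(0,1]$ so that the first of the equalities
\begin{equation}\label{theta}
\sum_{k=1}^n\frac{\t_k}{r_kp_k}=1,\qquad\sum_{k=1}^n\frac{\t_k}{r_k}=\g
\end{equation}
holds. The second one then follows from (\ref{gamma}). Thus $\g$ is a weighted mean of the $p_k$, and $p_-\le\g\le p_+$.

It is obvious from (\ref{homog}) that multiplying the height by $\lambda\ge1$ multiplies the capacity by at most $\lambda^{p_+}$. One can do better by changing the shape of the test function.

\begin{lem}\label{HEIGHT} For $\lambda\ge1$ we have $\capa(K;\lambda t)\lesssim\lambda^\g\capa(K;t)$.
\end{lem}

\begin{proof} Let $\{G_j\}$ be admissible in (\ref{cap2}), with $\sum2^j|G_j|<\infty$, and write $\d_j=\d_j(\cdot\,;G_j)$. Choose an integer $l$ with $2^l\le\lambda^s<2^{l+1}$, and set
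$$
G'_{j+l}=\bigcup_{x\in G_j}B_{j+l}(x,\lambda\d_j(x)).
$$
Then $\d_{j+l}(\cdot\,;G'_{j+l})\ge\lambda\d_j$. So the new sequence is admissible for the height $\lambda t$.

The $k$th half-side of $B_{j+l}(x,\lambda\d_j(x))$ is at most $C\rho_k$ times that of $B_j(x,\d_j(x))$, where
\begin{equation}\label{rho}
\rho_k=\lambda^{(1-s/p_k)_+/r_k}\ge1,\qquad\prod_k\rho_k=\lambda^{\g-s}.
\end{equation}
Select a Vitali subfamily from the balls $B_j(x,\d_j(x))\subset G_j$. Since all $\rho_k\ge1$, the set $G'_{j+l}$ is covered by the selected balls with their $k$th half-sides multiplied by $C'\rho_k$. Hence
$$
2^{j+l}|G'_{j+l}|\lesssim\lambda^\g\,2^j|G_j| ,
$$
and Theorem \ref{CAP} completes the proof.
\end{proof}

\begin{teo}\label{TRACE} Let $\mu$ be a locally finite measure on $\R^n$.

{\rm(i)} For any $0<q<\infty$, inequality {\rm(\ref{trace})} holds with some $A$ if and only if the sums $\sum_i2^{iq}\mu(K_i)$ are uniformly bounded over all finite sequences $\{K_i\}$, $i\in\Z$, of compact sets with $\sum_i\capa(K_i;2^i)\le1$.

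{\rm(ii)} For $q\ge\g$, it holds if and only if $\mu(K)^{1/q}\le A'\Capa(K)$ for some $A'$ and all compact sets $K$.

{\rm(iii)} For $q>\g$, it holds if and only if condition {\rm(\ref{rect})} is satisfied, with some constant, by all rectangles with sides parallel to the axes.

{\rm(iv)} There is a compactly supported probability measure which, for every $0<q\le\g$, satisfies {\rm(\ref{rect})} but not {\rm(\ref{trace})}.
\end{teo}

\begin{proof} By homogeneity, (\ref{trace}) is equivalent to the boundedness of $\int|f|^qd\mu$ on the set $\{\Phi(f)\le c\}$, for any one value of $c>0$.

(i) Suppose that the sums are bounded, and put $K_i=\{|f|\ge2^i\}$. If $\Phi(f)$ is less than a small constant, then $\sum\capa(K_i;2^i)\le1$ by Theorem \ref{STRONG}. Since $\int|f|^qd\mu\le2^q\sum2^{iq}\mu(K_i)$, we obtain (\ref{trace}).

Conversely, let the sets $K_i$ be given. Choose $f_i\ge2^i$ on $K_i$ with $\sum\Phi(f_i)\le2$. Let $G_j$ be the union over $i$ of the sets which Lemma \ref{MAJOR} associates with $f_i$. Then
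$$
\max_i|f_i|\le\sum_j\d_j(\cdot\,;G_j),\qquad\sum_j2^j|G_j|\lesssim1 .
$$
Apply (\ref{cover}) to $u=\max_i|f_i|$ on $\bigcup K_i$. We find $f$ with $\Phi(f)\lesssim1$ such that $f\ge2^i$ on each $K_i$. Then $\sum_i2^{iq}\chi_{K_i}\lesssim|f|^q$, and (\ref{trace}) gives the required bound.

(ii) The necessity is obvious. Let $\Phi(f)\le1$, $K_i=\{|f|\ge2^i\}$ and $e_i=\capa(K_i;2^i)$. By Theorem \ref{STRONG}, $\sum e_i\le C_0$. If $e_i>0$, use Lemma \ref{HEIGHT} with $\lambda=(C_0/e_i)^{1/\g}$. It gives $\capa(K_i;\lambda2^i)\lesssim1$, whence
$$
\Capa(K_i)\lesssim2^{-i}e_i^{1/\g}.
$$
This is also true if $e_i=0$. Since $q\ge\g$,
$$
\int|f|^q\,d\mu\lesssim\sum_i2^{iq}\mu(K_i)\lesssim(A')^q\sum_ie_i^{q/\g}\lesssim(A')^q .
$$

(iii) The necessity follows from Lemma \ref{BUMPS}(i). Assume that (\ref{rect}) holds with $A=1$. For a ball $B=B_j(x,t)=Q(x,\ell)$ put $e=2^j|B|$. Then $|B|^{1/p_k}\ell_k^{-r_k}=e^{1/p_k}/t$. We claim that
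\begin{equation}\label{ball}
t\,\mu(B)^{1/q}\le n\,e^{1/p_-}\quad\mbox{if } e\ge1,\qquad t\,\mu(B)^{1/q}\le n\,e^{1/\g}\quad\mbox{if } e\le1 .
\end{equation}
The first estimate is immediate. For the second, take $\lambda=e^{-1/\g}$ in (\ref{rho}), and apply (\ref{rect}) to the rectangle $Q\supset B$ with half-sides $\rho_k\ell_k$. It suffices to observe that
$$
|Q|^{1/p_k}(\rho_k\ell_k)^{-r_k}=t^{-1}\lambda^{-s/p_k-(1-s/p_k)_+}\le(\lambda t)^{-1}.
$$

Let $K$ be a compact set with $\mu(K)>0$. Put $t_0=\mu(K)^{-1/q}$, and let $\nu$ be the restriction of $t_0^{q-1}\mu$ to $K$, so that $t_0\nu(K)=1$. We shall show that $W^\nu\lesssim t_0$. Suppose that $B=B_j(x,t)$ is heavy for $\nu$, and write $z=t/t_0$. Since $e<t\nu(B)$, we have
\begin{equation}\label{heavy}
e<z\qquad\mbox{and}\qquad e<z^{1-q}\,t^q\mu(B).
\end{equation}
If $e\ge1$, then (\ref{ball}) and (\ref{heavy}) give $e^q\lesssim e^{q/p_-}$. So $e\lesssim1$ in all cases. Using (\ref{ball}) and (\ref{heavy}) again, we get $z^{q-1}\lesssim e^{q/\g-1}$. As $q>\g$, it follows that
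$$
e<z\lesssim e^\eta
$$
for some fixed $0<\eta<1/a$. By (\ref{volume}), $e=z^aE_j$, where $E_j=2^nt_0^a2^{-j(b-1)}$. Therefore
$$
\tau_j^\nu(x)/t_0\lesssim\min\big\{E_j^{-1/(a-1)},\ E_j^{\eta/(1-a\eta)}\big\}.
$$
The numbers $E_j$ form a geometric progression with ratio different from $1$. Summing over $j$, we obtain $W^\nu\lesssim t_0$, and hence $\E(\nu)\lesssim1$. By (\ref{main2}) and homogeneity, $\int|f|\,d\nu\lesssim\|f\|$ for all $f$. Consequently
$$
\mu(K)^{1/q}=\nu(K)\lesssim\Capa(K),
$$
and we may apply (ii).

(iv) Let $H_k\subset[0,1]$ be a point if $\t_k=1$, the whole interval if $\t_k=0$, and a self-similar Cantor set of dimension $1-\t_k$ otherwise. Let $\mu_k$ be the natural probability measure on $H_k$. Then $\mu_k(J)\lesssim|J|^{1-\t_k}$ for every interval $J$. For $u\le1$, the $u$-neighborhood of $H_k$ has measure at most $Cu^{\t_k}$. Put $K=\prod H_k$ and $\mu=\prod\mu_k$.

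By (\ref{theta}), the numbers $\t_k/(r_k\g)$ add up to $1$. For $Q=Q(x,\ell)$ we therefore have
$$
\sum_k|Q|^{1/p_k}\ell_k^{-r_k}\ge\prod_k\big(|Q|^{1/p_k}\ell_k^{-r_k}\big)^{\t_k/(r_k\g)}=\Big(|Q|\prod_k\ell_k^{-\t_k}\Big)^{1/\g}\gtrsim\mu(Q)^{1/\g}.
$$
Since $\mu(Q)\le1$, condition (\ref{rect}) holds for all $q\le\g$.

On the other hand, let $G_j=\bigcup_{x\in K}B_j(x,1/N)$ for $1\le j\le N$, and let the other $G_j$ be empty. Then $\sum_j\d_j(\cdot\,;G_j)\ge1$ on $K$. By (\ref{theta}),
$$
|G_j|\lesssim\prod_k\big(2^{-j/p_k}N^{-1}\big)^{\t_k/r_k}=2^{-j}N^{-\g}.
$$
Theorem \ref{CAP} gives $\capa(K;1)\lesssim N^{1-\g}$ for every $N$. Since $\g>1$, there are functions of arbitrarily small norm with $f\ge1$ on $K$. As $\mu(K)=1$, inequality (\ref{trace}) fails for every $q$.
\end{proof}

\begin{rem} If all $p_k$ are equal to $p$, then $\g=p$, and in the isotropic case (iii) is the theorem of Adams. In general,
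$$
\g=p_+\qquad\mbox{if and only if}\qquad\sum_{k:\,p_k=p_+}\frac1{r_kp_k}\ge1 .
$$
For the first order Sobolev space, this requires the greatest exponent to occur in at least $p_+$ directions. In all other cases rectangles suffice also for some $q<p_+$. Finally, for $q=1$ and finite $\mu$, Theorem \ref{MAIN} gives a simpler criterion than (i): inequality (\ref{trace}) holds if and only if $\int W^\mu d\mu<\infty$.
\end{rem}

\end{document}
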